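\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[A short proof of the Collins--Jacob--Yau theorem]{Supercritical Lagrangian phase: A short proof of the Collins--Jacob--Yau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

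\begin{document}

\begin{abstract}
Collins, Jacob and Yau proved a priori estimates for the equation $\sum_i\arctan\la_i=h(x)$ on a compact K\"ahler manifold when $h>(n-2)\frac{\pi}{2}$ and a subsolution exists, and used them to solve the deformed Hermitian-Yang-Mills equation. We give a short proof of both results. An elementary inequality for the cotangent yields a second order estimate of Aubin--Yau type that does not involve the gradient, and the $C^0$ estimate then follows from Green's formula. No gradient estimate, blow-up argument or Alexandroff-Bakelman-Pucci estimate is needed. Existence is proved along a single continuity path, which also dispenses with the original assumption that the subsolution has supercritical phase.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected complex $n$-fold with a K\"ahler form $\alpha$, and $\Omega$ is a class in $H^{1,1}(X,\R)$. If $\omega\in\Omega$ has eigenvalues $\la_1\geq\dots\geq\la_n$ with respect to $\alpha$, the equation prescribing its Lagrangian phase is
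\begin{equation}\label{eq: phase}
\Theta_\alpha(\omega):=\sum_{i=1}^n\arctan\la_i=h(x).
\end{equation}
When $h$ is a constant $\hat\Theta$, necessarily an argument of $\int_X(\alpha+\ii\omega)^n$, this is the deformed Hermitian-Yang-Mills (dHYM) equation. It arose in mirror symmetry \cite{LYZ}, and its study on K\"ahler manifolds was begun by Jacob-Yau \cite{JY}.

The basic analytic results are two theorems of Collins-Jacob-Yau \cite{CJY} on the supercritical range $h>(n-2)\frac\pi2$. Both assume a $\mathcal C$-subsolution in the sense of Sz\'ekelyhidi \cite{Sz}. Concretely (see Lemma~\ref{lem: sub}), this is a form $\chi\in\Omega$ whose eigenvalues $\mu_i$ satisfy
\begin{equation}\label{eq: sub intro}
\sum_{i\ne j}\arctan\mu_i>h(x)-\frac\pi2\qquad\text{for all }j\text{ and all }x\in X.
\end{equation}
The purpose of this paper is to prove these theorems by a much shorter route. The first is \cite[Theorem 1.1]{CJY}.

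\begin{thm}\label{thm: est}
Let $\omega_0\in\Omega$, and let $u$ be a smooth solution of $\Theta_\alpha(\omega_0+\ddb u)=h$ with $\sup_Xu=0$, where $(n-2)\frac\pi2+\epsilon_0\leq h<n\frac\pi2$ for some $\epsilon_0>0$. If $\omega_0+\ddb\underline u$ is a $\mathcal C$-subsolution, then for each $\beta\in(0,1)$
\[
\|u\|_{C^{2,\beta}}\leq C(X,\alpha,\beta,h,\epsilon_0,\omega_0,\underline u).
\]
\end{thm}

The second is the existence theorem.

\begin{thm}\label{thm: exist}
Let $\hat\Theta\in((n-2)\frac\pi2,n\frac\pi2)$ be an argument of $\int_X(\alpha+\ii\omega_0)^n$, where $\omega_0\in\Omega$. If $\Omega$ contains a $\mathcal C$-subsolution $\chi$ for $h=\hat\Theta$, then it contains exactly one smooth form $\omega$ with $\Theta_\alpha(\omega)=\hat\Theta$.
\end{thm}

In \cite[Theorem 1.2]{CJY} it is also assumed that $\Theta_\alpha(\chi)>(n-2)\frac\pi2$, or that $\hat\Theta\geq(n-2+\frac2n)\frac\pi2$. This extra hypothesis was removed by Pingali \cite{P} for $n=3$, and by Lin for $n=4$ \cite{Lin2} and then for all $n$ \cite{Lin3}. Thus neither statement above is new; the contribution is the proof.

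The argument of \cite{CJY} starts from a $C^0$ bound given by the Alexandroff-Bakelman-Pucci estimate. A long computation modelled on Hou-Ma-Wu \cite{HMW} then bounds $\ddb u$ in terms of $\sup|\nabla u|^2$. Two blow-up arguments and two continuity paths complete the proof. Several of these steps have since been improved. Collins-Picard-Wu \cite{CPW} and Chen \cite{Ch} found concave forms of the operator, and Fu-Yau-Zhang gave a parabolic proof \cite{FYZ1} and simplified the second order computation \cite{FYZ2}. Very recently, Fang-Ma \cite{FM} extended Lin's theorem to a large class of equations, using the estimate of Hou-Ma-Wu and a Liouville theorem, while Guo-Song \cite{GS} obtained gradient bounds for concave equations from a stability estimate instead of a blow-up. All the proofs known to us need both a $C^0$ estimate and a gradient estimate to bound the complex Hessian.

Our main observation is that these preliminary estimates can be skipped. The maximum principle, applied to $\log(\la_1+K)-bu$ for suitable constants $K$ and $b$, gives at once
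\begin{equation}\label{eq: intro C2}
\la_1\leq Ce^{b(u-\inf_Xu)},
\end{equation}
and \eqref{eq: intro C2} itself implies the $C^0$ estimate. The third order terms are handled by one inequality for the cotangent (Lemma~\ref{lem: cot}). Applied to the angles $\arccot\la_i$, it gives the concavity of the operator. Applied with the smallest angle doubled, it gives the extra positivity needed to take the logarithm (Lemma~\ref{lem: third}). Our second simplification is a continuity path in which the unknown constant enters through a function whose range consists of admissible phases. A bound on that constant then preserves the subsolution condition and the supercritical condition together.

Several ingredients are borrowed. The shape of the test function goes back to Aubin \cite{Au} and Yau \cite{Yau}. Proving \eqref{eq: intro C2} first and deducing the $C^0$ bound from it is the strategy of Weinkove \cite{W1,W2} and Song-Weinkove \cite{SW} for the $J$-flow; they use Moser iteration where we use Green's formula. For the dHYM equation, Lin \cite{Lin1} used $\log(\la_1+K)$ together with a gradient term. The closest estimate we know is in \cite[Section 3]{FYZ1}, where a test function without gradient term gives a Hessian bound along a flow that grows exponentially in time. As in \cite{HMW,FYZ1,FYZ2}, we differentiate a diagonal entry of $\omega$ rather than an eigenvalue. Lemma~\ref{lem: third} plays the role that the Jacobi inequality of Wang-Yuan \cite{WY} plays in the real case. Moving the class in the direction of $[\alpha]$ along the continuity path is familiar from \cite{Ch,FM}. We have not found Lemma~\ref{lem: third}, the estimate \eqref{eq: intro C2} for this equation, or the path \eqref{eq: path} in the literature.

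Apart from the implicit function theorem and standard linear elliptic theory \cite{AuB,GT}, the only analytic result we quote is the Evans-Krylov estimate, stated as Theorem~\ref{thm: EK}.

The paper is arranged as follows. Section~\ref{sec: back} contains the cotangent inequality and the concavity it implies, and Section~\ref{sec: sub} discusses subsolutions. We prove \eqref{eq: intro C2} in Section~\ref{sec: C2} and the $C^0$ estimate in Section~\ref{sec: C0}. Section~\ref{sec: high} completes the proof of Theorem~\ref{thm: est}, and Section~\ref{sec: MOC} proves Theorem~\ref{thm: exist}.

\section{Background and Notation}\label{sec: back}

It is convenient to use the complementary angles $\arccot\la=\frac\pi2-\arctan\la\in(0,\pi)$. For a Hermitian matrix $A$ with eigenvalues $\la_1\geq\dots\geq\la_n$, put
\[
\theta(A)=\sum_{i=1}^n\arccot\la_i,\qquad P(A)=\sum_{i=2}^n\arccot\la_i,\qquad \eta_i=1+\la_i^2 .
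\]
Both $\theta$ and $P$ are continuous, and they do not increase when a nonnegative matrix is added to $A$. We apply them to real $(1,1)$ forms by taking eigenvalues with respect to $\alpha$. With $f=n\frac\pi2-h$, equation \eqref{eq: phase} becomes $\theta(\omega)=f$. The supercritical condition becomes $f<\pi$, and \eqref{eq: sub intro} becomes $P(\chi)<f$.

The function $\theta(A)$ is a branch of $\Im\log\det(A+\ii I)$, so it is smooth. Let $A(z)$ be a smooth family of Hermitian matrices depending on $z\in\mathbb C$, with $A(0)=\diag(\la_i)$. Then at $z=0$
\begin{equation}\label{eq: deriv}
\del_z\theta(A)=-\sum_i\frac{\del_zA_{ii}}{\eta_i},\qquad
\del_z\del_{\bar z}\theta(A)=-\sum_i\frac{\del_z\del_{\bar z}A_{ii}}{\eta_i}+q(\del_zA),
\end{equation}
where, for any complex matrix $B$,
\[
q(B):=\sum_{i,j}\frac{\la_i+\la_j}{\eta_i\eta_j}|B_{ij}|^2 .
\]
Indeed, with $R=(A+\ii I)^{-1}$ we have $d\theta=\Im\tr(R\,dA)$ and
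\[
\del_z\del_{\bar z}\theta=\Im\tr\big(R\,\del_z\del_{\bar z}A-R\,(\del_zA)\,R\,(\del_zA)^*\big),
\]
while $\Im R_{ii}=-1/\eta_i$ and $\Im(R_{ii}R_{jj})=-(\la_i+\la_j)/(\eta_i\eta_j)$ at $z=0$.

If $\theta(A)<\pi$ and $i\neq j$, then $\arccot\la_i+\arccot\la_j<\pi$, that is, $\la_i+\la_j>0$. Hence \emph{the off-diagonal terms of $q$ are nonnegative when $\theta(A)<\pi$}. The diagonal terms are controlled by the following inequality. It is a form of the positivity behind the concavity theorem of Chen \cite{Ch}; compare \cite[Section 2.2]{FYZ1}.

\begin{lem}\label{lem: cot}
Let $\theta_1,\dots,\theta_n>0$ have sum $\sigma<\pi$. Then for all $x_1,\dots,x_n\in\mathbb C$,
\[
\sum_i\cot\theta_i\,|x_i|^2\geq\cot\sigma\,\Big|\sum_ix_i\Big|^2 .
\]
\end{lem}
\begin{proof}
We may treat real and imaginary parts separately, and by induction it is enough to consider two angles $a,b$. For real $x,y$ we have
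\begin{multline*}
\sin a\sin b\sin(a+b)\big[x^2\cot a+y^2\cot b-(x+y)^2\cot(a+b)\big]\\
=x^2\sin^2b+y^2\sin^2a-2xy\sin a\sin b\cos(a+b)\geq0. \qedhere
\end{multline*}
\end{proof}

The next lemma is due to Yuan \cite{Y} (convexity) and Chen \cite{Ch} (concavity).

\begin{lem}\label{lem: concave}
The set $U$ of Hermitian matrices with $\theta<\pi$ is convex, and $\cot\theta$ is concave on $U$. In particular, if $A=\diag(\la_i)$ and $B$ lie in $U$, then
\begin{equation}\label{eq: tangent}
\sum_i\frac{B_{ii}-\la_i}{\eta_i}\geq\sin^2\theta(A)\,\big(\cot\theta(B)-\cot\theta(A)\big).
\end{equation}
\end{lem}
\begin{proof}
Let primes denote derivatives at $A\in U$ in a Hermitian direction $H$. We may assume that $A$ is diagonal. By \eqref{eq: deriv} for the family $A+(z+\bar z)H$, and Lemma~\ref{lem: cot},
\[
\theta''=q(H)\geq2\sum_i\la_i\Big(\frac{H_{ii}}{\eta_i}\Big)^2\geq2\cot\theta\,(\theta')^2 .
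\]
Hence $(\cot\theta)''=-\csc^2\theta\,\big(\theta''-2\cot\theta\,(\theta')^2\big)\leq0$.

Given $A_0,A_1\in U$ and $s\geq0$, consider the segment from $A_0+sI$ to $A_1+sI$. If it lies in $U$, then $\cot\theta$ is concave along it, so $\theta\leq\max\{\theta(A_0),\theta(A_1)\}<\pi$ on it. The set of $s$ for which the segment lies in $U$ is therefore closed as well as open. It contains all large $s$, so it contains $0$. Thus $U$ is convex. Finally, \eqref{eq: tangent} says that $\cot\theta$ lies below its tangent plane at $A$.
\end{proof}

\section{Subsolutions}\label{sec: sub}

Let $f:X\to(0,\pi)$ be smooth. In our notation, the definition used in \cite{Sz,CJY} reads as follows.

\begin{defn}
A form $\chi\in\Omega$ with eigenvalues $\mu_1\geq\dots\geq\mu_n$ is a $\mathcal C$-subsolution of $\theta(\omega)=f$ if, for each $x\in X$, the set of $\nu\in\R^n$ satisfying $\sum_i\arccot\nu_i=f(x)$ and $\nu_i>\mu_i(x)$ for all $i$ is bounded.
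\end{defn}

The following reformulation is from \cite{CJY}. We include its short proof.

\begin{lem}\label{lem: sub}
The form $\chi$ is a $\mathcal C$-subsolution if and only if $P(\chi)<f$ on $X$.
\end{lem}
\begin{proof}
If $P(\chi)<f$ at $x$, then every $\nu$ in the set has $\arccot\nu_j\geq f-P(\chi)>0$ for all $j$, so the set is bounded. Suppose that $P(\chi)\geq f$ at $x$. For large $T$, consider $\nu=(\mu_1+T,\mu_2+s,\dots,\mu_n+s)$. The sum $\sum_i\arccot\nu_i$ exceeds $f$ at $s=0$ and is less than $f$ for large $s$, so it equals $f$ for some $s>0$. As $T$ is arbitrarily large, the set is unbounded.
\end{proof}

From here until Section~\ref{sec: MOC}, $\chi$ is a smooth closed real $(1,1)$ form, and $u,f$ are smooth functions such that, for some $\epsilon>0$,
\begin{equation}\label{eq: setup}
\omega=\chi+\ddb u,\qquad\theta(\omega)=f,\qquad P(\chi)+\epsilon\leq f\leq\pi-\epsilon .
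\end{equation}
A constant is called \emph{uniform} if it depends only on $(X,\alpha)$, $\epsilon$, and upper bounds for $\|\chi\|_{C^2}$ and $\|f\|_{C^2}$. The letter $C$ denotes uniform constants, and $\la_i$ denotes the eigenvalues of $\omega$. Set
\[
K=1+\cot(\epsilon/2)\geq 1.
\]
Since $\arccot\la_i\leq\pi-\epsilon$, we have
\begin{equation}\label{eq: lower}
\la_i\geq1-K\qquad\text{for all }i.
\end{equation}

The subsolution enters the estimates only through the next lemma, which replaces the dichotomy of Guan \cite{G} and Sz\'ekelyhidi \cite[Proposition 6]{Sz}.

\begin{lem}\label{lem: kappa}
There are uniform constants $\kappa>0$ and $\Lambda\geq K^2$ such that, at any point where $\la_1\geq\Lambda$, and in any unitary frame in which $\omega=\diag(\la_i)$,
\[
\sum_i\frac{\chi_{i\bar i}-\la_i}{\eta_i}\geq\kappa .
\]
\end{lem}
\begin{proof}
Choose a uniform $N>0$ with $N+\mu_n\geq\cot(\epsilon/2)$ on $X$, and let
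\[
B=(\chi_{i\bar j})+\diag(N,0,\dots,0).
\]
The $k$-th eigenvalue of $B$ is at least $\mu_k$, and the largest is at least $B_{11}\geq N+\mu_n$. Hence $\theta(B)\leq\frac\epsilon2+P(\chi)\leq f-\frac\epsilon2$. Since $|\cot'|\geq1$ and $\epsilon\leq f\leq\pi-\epsilon$, inequality \eqref{eq: tangent} gives
\[
\sum_i\frac{\chi_{i\bar i}-\la_i}{\eta_i}+\frac N{\eta_1}\geq\frac\epsilon2\sin^2\epsilon .
\]
Take $\kappa=\frac\epsilon4\sin^2\epsilon$, and take $\Lambda\geq K^2$ with $N/\Lambda^2\leq\kappa$.
\end{proof}

\section{The $C^2$ estimate}\label{sec: C2}

In this section we prove the following estimate.

\begin{thm}\label{thm: C2}
Under \eqref{eq: setup}, there are uniform constants $b,C>0$ such that
\[
\la_1+K\leq Ce^{b(u-\inf_Xu)}\qquad\text{on }X.
\]
\end{thm}

All the third order terms will be absorbed by one algebraic inequality.

\begin{lem}\label{lem: third}
At any point where $\la_1\geq K^2$, every complex matrix $B$ satisfies
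\[
q(B)\geq\frac1{\la_1+K}\sum_i\frac{|B_{i1}|^2}{\eta_i}-2K\Big|\sum_i\frac{B_{ii}}{\eta_i}\Big|^2 .
\]
\end{lem}
\begin{proof}
For $i>1$, \eqref{eq: lower} gives
\[
(\la_1+\la_i)(\la_1+K)\geq(\la_1+1-K)(\la_1+K)=\la_1^2+\la_1+K-K^2\geq\eta_1 .
\]
So the $(i,1)$ term of $q(B)$ is at least $|B_{i1}|^2/\big(\eta_i(\la_1+K)\big)$. We discard the other off-diagonal terms, which are nonnegative.

The diagonal terms add up to $2\sum_i\la_i|x_i|^2$, where $x_i=B_{ii}/\eta_i$. Put $\theta_i=\arccot\la_i$. Since $\la_1\geq K^2$ we have $\theta_1\leq\epsilon/2$, so the angles $2\theta_1,\theta_2,\dots,\theta_n$ have sum at most $\pi-\epsilon/2$. Moreover $2\cot2\theta_1=\la_1-\la_1^{-1}\leq\la_1$. Lemma~\ref{lem: cot}, applied to these angles, yields
\[
\la_1|x_1|^2+2\sum_{i>1}\la_i|x_i|^2\geq2\cot(\pi-\epsilon/2)\Big|\sum_ix_i\Big|^2\geq-2K\Big|\sum_ix_i\Big|^2 .
\]
One copy of $\la_1|x_1|^2$ is left over. Since $\la_1(\la_1+K)\geq\eta_1$, it is at least $|B_{11}|^2/\big(\eta_1(\la_1+K)\big)$, which is the missing term $i=1$.
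\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C2}]
Let $x_0$ be a maximum point of the continuous function $\log(\la_1+K)-bu$, where $b>0$ is chosen below. It suffices to show that $\la_1(x_0)<\Lambda$, for then
\[
\la_1+K\leq(\Lambda+K)e^{b(u-u(x_0))}\leq(\Lambda+K)e^{b(u-\inf_Xu)}.
\]
Suppose instead that $\la_1(x_0)\geq\Lambda$.

Choose holomorphic coordinates centered at $x_0$ in which $g=(\alpha_{i\bar j})=I+O(|z|^2)$ and $\omega(x_0)=\diag(\la_i)$. The Hermitian matrix
\[
W=g^{-1/2}\,(\omega_{i\bar j})\,g^{-1/2}
\]
has eigenvalues $\la_i$ at every nearby point, so $\theta(W)=f$. The smooth function $w=W_{11}$ satisfies $1-K\leq w\leq\la_1$, and $w=\la_1$ at $x_0$. Therefore $\log(w+K)-bu$ has a local maximum at $x_0$.

From now on we compute at $x_0$, and we write $L=\sum_i\eta_i^{-1}\del_i\del_{\bar i}$ and $B=\del_1W$. By \eqref{eq: lower} we have $|\la_i|\leq\la_1$ for all $i$. Hence
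\[
\del_kW_{ij}=\del_k\omega_{i\bar j},\qquad \del_k\del_{\bar k}W_{ij}=\del_k\del_{\bar k}\omega_{i\bar j}+O(\la_1),
\]
where the implied constant depends only on the curvature of $\alpha$. Since $\omega$ is closed, it follows that
\begin{equation}\label{eq: commute}
\del_iw=B_{i1},\qquad\del_i\del_{\bar i}w=\del_1\del_{\bar1}W_{ii}+O(\la_1).
\end{equation}
Differentiating $\theta(W)=f$ by means of \eqref{eq: deriv} gives
\[
\sum_i\frac{B_{ii}}{\eta_i}=-\del_1f,\qquad\sum_i\frac{\del_1\del_{\bar1}W_{ii}}{\eta_i}=q(B)-\del_1\del_{\bar1}f .
\]
Combining these identities with \eqref{eq: commute} and Lemma~\ref{lem: third}, and using $\eta_i\geq1$ and $\la_1\geq1$, we find
\[
Lw\geq q(B)-C\la_1\geq\frac1{\la_1+K}\sum_i\frac{|\del_iw|^2}{\eta_i}-C\la_1 .
\]
Consequently
\[
L\log(w+K)=\frac{Lw}{\la_1+K}-\frac1{(\la_1+K)^2}\sum_i\frac{|\del_iw|^2}{\eta_i}\geq-C_0
\]
for a uniform constant $C_0>0$ that does not depend on $b$. On the other hand, $-Lu=\sum_i(\chi_{i\bar i}-\la_i)/\eta_i\geq\kappa$ by Lemma~\ref{lem: kappa}. With $b=(C_0+1)/\kappa$ we obtain $L\big(\log(w+K)-bu\big)\geq1$, which is impossible at a local maximum.
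\end{proof}

\section{The $C^0$ estimate}\label{sec: C0}

Let $\Delta=\tr_\alpha\ddb$, and let $dV$ be the volume form of $\alpha$, scaled to have total mass one. Recall \cite[Chapter 4]{AuB} that there is a Green's function $G\geq0$ such that
\begin{equation}\label{eq: Green}
\phi(x)=\int_X\phi\,dV-\int_XG(x,\cdot)\,\Delta\phi\,dV\qquad\text{for all }\phi\in C^2(X),
\end{equation}
and that $\sup_x\|G(x,\cdot)\|_{L^r}<\infty$ for some $r>1$. Let $m$ be the exponent conjugate to $r$.

\begin{prop}\label{prop: C0}
Under \eqref{eq: setup}, we have $\osc_Xu\leq C$ and $|\la_i|\leq C$ for all $i$.
\end{prop}
\begin{proof}
Put $v=u-\inf_Xu$ and $M=\sup_Xv$. By \eqref{eq: lower} and Theorem~\ref{thm: C2},
\[
-C\leq\Delta v\leq Ce^{bv}.
\]
The lower bound, together with \eqref{eq: Green} at a maximum point of $v$, gives
\[
\int_X(M-v)\,dV\leq C.
\]
The upper bound gives $\Delta e^{-2bv}\geq-2be^{-2bv}\Delta v\geq-Ce^{-bv}$. Applying \eqref{eq: Green} to $e^{-2bv}$ at a point $x$ where $v=0$, and then H\"older's inequality, we get
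\[
1\leq\int_Xe^{-2bv}\,dV+C\int_XG(x,\cdot)\,e^{-bv}\,dV\leq C\|e^{-bv}\|_{L^m}.
\]
Therefore
\[
C^{-1}M\leq\int_XMe^{-mbv}\,dV\leq\int_X(M-v)\,dV+\int_Xve^{-mbv}\,dV\leq C,
\]
because $ve^{-mbv}\leq1/(mb)$. This bounds $M$. The bound on the eigenvalues now follows from Theorem~\ref{thm: C2} and \eqref{eq: lower}.
\end{proof}

\section{Higher order estimates}\label{sec: high}

We use the Evans-Krylov estimate in the form given by Tosatti-Wang-Weinkove-Yang. The statement below is the special case of \cite[Theorem 1.2]{TWWY} obtained by identifying Hermitian matrices with $J$-invariant real symmetric matrices. It requires no bound on the gradient or on the real Hessian.

\begin{thm}[\cite{TWWY}]\label{thm: EK}
Let $E$ be a compact convex set of Hermitian matrices. Let $F$ be a smooth function near $E$ that is concave on $E$ and has positive definite derivative at each point of $E$. Let $S$ and $T$ be smooth Hermitian matrix valued functions on the closed unit ball $\overline B_1\subset\mathbb C^n$, with $T>0$. Suppose that $u\in C^2(B_1)$, that $W=S+T\,(u_{i\bar j})\,T$ takes values in $E$, and that $F(W)=\phi$. Then
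\[
\|u\|_{C^{2,\gamma}(B_{1/2})}\leq C,
\]
where $\gamma\in(0,1)$ and $C$ depend only on $n,E,F,T$ and upper bounds for $\|S\|_{C^1}$, $\|\phi\|_{C^1}$ and $\|u\|_{L^\infty}$.
\end{thm}

\begin{prop}\label{prop: high}
Assume \eqref{eq: setup} and $\int_Xu\,dV=0$. Then $\|u\|_{C^{3,\gamma}}\leq C$ for a uniform $\gamma\in(0,1)$. Moreover, for each $k\geq2$, the norm $\|u\|_{C^{k+1}}$ is bounded in terms of $k$, uniform constants, $\|\chi\|_{C^k}$ and $\|f\|_{C^k}$.
\end{prop}
\begin{proof}
Cover $X$ by finitely many coordinate balls whose halves still cover $X$. In each of them take $T=(\alpha_{i\bar j})^{-1/2}$ and $S=T(\chi_{i\bar j})T$. By Proposition~\ref{prop: C0}, $u$ is uniformly bounded and $W$ takes values in
\[
E=\{A:\ \|A\|\leq C,\ \theta(A)\leq\pi-\epsilon\}.
\]
By Lemma~\ref{lem: concave}, this compact set is convex and $F=\cot\theta$ is concave on it. By \eqref{eq: deriv}, the derivative of $F$ is positive definite. Theorem~\ref{thm: EK} with $\phi=\cot f$ therefore bounds $u$ in $C^{2,\gamma}$.

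Differentiating the equation once, we see that each first derivative of $u$ solves a uniformly elliptic linear equation whose coefficients and right-hand side are bounded in $C^\gamma$. The Schauder estimates \cite[Chapter 6]{GT} give the $C^{3,\gamma}$ bound, and iterating them gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: est}]
Let $\chi=\omega_0+\ddb\underline u$ and $f=n\frac\pi2-h$. By Lemma~\ref{lem: sub} and compactness, \eqref{eq: setup} holds for the potential $u-\underline u$, with
\[
\epsilon=\min\big\{\epsilon_0,\ \min_X\,(f-P(\chi))\big\}>0 .
\]
Proposition~\ref{prop: high} bounds $u-\underline u$ in $C^3$ up to an additive constant, and the condition $\sup_Xu=0$ bounds that constant.
\end{proof}

\section{The method of continuity and the proof of Theorem~\ref{thm: exist}}\label{sec: MOC}

Put $\hat\theta=n\frac\pi2-\hat\Theta\in(0,\pi)$, so that $P(\chi)<\hat\theta$ by Lemma~\ref{lem: sub}. Fix $s_0\geq0$ so large that $\theta(\chi+s_0\alpha)<\pi$ on $X$, and set
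\[
\chi_t=\chi+(1-t)s_0\,\alpha,\qquad t\in[0,1].
\]
Under the hypotheses of \cite{CJY} one may take $s_0=0$. The cohomological condition on $\hat\Theta$ is used only in the following lemma.

\begin{lem}\label{lem: cohom}
Suppose that $\omega\in[\chi_t]$ satisfies $\theta(\omega)<\pi$ on $X$. Then $\min_X\theta(\omega)\leq\hat\theta$. If $t=1$, then also $\max_X\theta(\omega)\geq\hat\theta$.
\end{lem}
\begin{proof}
For $s\geq0$ let
\[
\mathcal I(s)=\Im\int_Xe^{-\ii\hat\theta}(\chi+s\alpha+\ii\alpha)^n
=\int_X\Im\Big(e^{-\ii\hat\theta}\prod_j(\mu_j+s+\ii)\Big)\alpha^n .
\]
The choice of $\hat\Theta$ implies that $\mathcal I(0)=0$. The derivative of the last integrand in $s$ is
\[
\sum_j\Im\Big(e^{-\ii\hat\theta}\prod_{k\neq j}(\mu_k+s+\ii)\Big).
\]
It is negative, because each product has an argument in $[0,P(\chi)]\subset[0,\hat\theta)$. So $\mathcal I(s)\leq0$ for all $s\geq 0$. By Stokes' theorem,
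\[
\mathcal I\big((1-t)s_0\big)=\int_X\sin\big(\theta(\omega)-\hat\theta\big)\prod_j\sqrt{1+\la_j^2}\;\alpha^n .
\]
Since $|\theta(\omega)-\hat\theta|<\pi$, the sine has the sign of $\theta(\omega)-\hat\theta$, and both claims follow.
\end{proof}

We now construct the path. On $X\times[0,1]$ the continuous function $P(\chi_t)$ is strictly less than $\min\{\theta(\chi_t),\hat\theta\}$. We can therefore choose a smooth function $p_t(x)$ on $X\times[0,1]$ with
\[
P(\chi_t)<p_t<\min\{\theta(\chi_t),\hat\theta\}.
\]
For $y\in\R$ define
\[
\Phi_t(x,y)=\frac{p_t(x)+\pi e^y}{1+e^y}.
\]
For fixed $t$ and $x$, this is an increasing diffeomorphism from $\R$ onto $(p_t(x),\pi)$. Hence there are smooth functions $y_0,y_1$ on $X$ with
\[
\Phi_0(\cdot,y_0)=\theta(\chi_0),\qquad\Phi_1(\cdot,y_1)=\hat\theta .
\]
Let $y_t=(1-t)y_0+ty_1$, and consider the following equation for a pair $(u,c)\in C^\infty(X)\times\R$:
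\begin{equation}\label{eq: path}
\theta(\chi_t+\ddb u)=\Phi_t(\cdot,y_t+c),\qquad\int_Xu\,dV=0 .
\end{equation}

\begin{prop}\label{prop: path}
Equation \eqref{eq: path} has a solution for every $t\in[0,1]$.
\end{prop}
\begin{proof}
At $t=0$ the pair $(0,0)$ is a solution. We show that the set of $t$ for which a solution exists is open and closed.

\emph{Openness.} Regard the difference of the two sides as a map from pairs $(u,c)\in C^{2,\gamma}\times\R$ with $\int_Xu\,dV=0$ to $C^\gamma$. By \eqref{eq: deriv}, its linearization at a solution is
\[
(v,a)\longmapsto-Lv-a\,\del_y\Phi_t,
\]
where $L$ is elliptic with no lower order terms and $\del_y\Phi_t>0$. This map has index zero, since $L$ is homotopic to $\Delta$ through elliptic operators. If $(v,a)$ is in its kernel, then evaluating at a maximum and at a minimum of $v$ shows that $a=0$, and the strong maximum principle gives $v=0$. So the linearization is invertible. The implicit function theorem and elliptic regularity now give smooth solutions for nearby $t$.

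\emph{Closedness.} Let $(u,c)$ solve \eqref{eq: path}, and write $\omega=\chi_t+\ddb u$. Since $0<p_t<\pi$, we have
\[
\Phi_t(x,y)-p_t(x)\leq\pi e^{y},\qquad\pi-\Phi_t(x,y)\leq\pi e^{-y}.
\]
At a maximum point of $u$ we have $\omega\leq\chi_t$, so $\theta(\omega)\geq\theta(\chi_t)$. At that point,
\[
\pi e^{y_t+c}\geq\theta(\chi_t)-p_t\geq\min_{X\times[0,1]}\big(\theta(\chi_t)-p_t\big)>0 .
\]
By Lemma~\ref{lem: cohom} there is also a point where $\theta(\omega)\leq\hat\theta$, and there
\[
\pi e^{-(y_t+c)}\geq\pi-\hat\theta>0 .
\]
These two inequalities bound $|c|$ independently of $t$. It follows that $f=\Phi_t(\cdot,y_t+c)$ is bounded in every $C^k$, and that $p_t+\epsilon\leq f\leq\pi-\epsilon$ for some $\epsilon>0$ independent of $t$. Thus \eqref{eq: setup} holds with $\chi_t$ in place of $\chi$. Proposition~\ref{prop: high} bounds $u$ in every $C^k$ independently of $t$, and closedness follows from the Arzel\`a-Ascoli theorem.
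\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: exist}]
Let $(u,c)$ solve \eqref{eq: path} at $t=1$, and let $\omega=\chi+\ddb u\in\Omega$. The function
\[
\theta(\omega)-\hat\theta=\Phi_1(\cdot,y_1+c)-\Phi_1(\cdot,y_1)
\]
has the sign of $c$ at every point. Lemma~\ref{lem: cohom} forces $c=0$, so $\Theta_\alpha(\omega)=\hat\Theta$.

Suppose that $\omega+\ddb v$ is another solution. Integrating the derivative of $\theta(\omega+s\ddb v)$ over $s\in[0,1]$ and using \eqref{eq: deriv}, we see that $v$ solves a homogeneous linear elliptic equation with no lower order terms. By the strong maximum principle, $v$ is constant.
\end{proof}

\end{document}
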